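\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
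\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Sharp weak error for Fleming--Viot in John domains]{Sharp uniform in time weak error for Fleming--Viot systems with hard killing in John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ diffusing particles in a bounded domain, each of which restarts from the position of another particle when it exits. Cardaliaguet, Cirant, Jackson and Souganidis proved a uniform in time weak error bound of order $1/N$ for Brownian particles in a smooth domain, a smooth functional, and a compactly supported initial law. We prove such a bound in every bounded John domain, in particular in every bounded Lipschitz domain. It holds for every diffusion with Gaussian heat kernel bounds, every initial law, and every functional with two bounded linear derivatives. Part of the result is that the system does not explode in these domains when $N$ is large. We also compute the coefficient of $1/N$, and show that both the rate and the dependence on the initial law are optimal.
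\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Fleming--Viot system of Burdzy, Ho{\l}yst and March \cite{BHM} is a particle approximation of a diffusion conditioned to stay in a domain $D$. The main theorem of \cite{CCJS} bounds its weak error by $C/N$, uniformly in time, when the motion is Brownian, $D$ and the test functional are smooth, and the initial law has compact support in $D$. That paper asks whether the rate is optimal, whether the support condition can be relaxed, and whether other diffusions can be treated.

We answer these three questions. We also replace the smoothness of $D$ by an interior cone-type condition, and we require no spatial regularity of the functional.

\subsection{The Fleming--Viot particle system}

Let $D\subset\R^d$ be a bounded domain, and write $\dist(x)=\dist(x,\partial D)$. We make two standing assumptions.
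\begin{itemize}
\item[(J)] $D$ is a \emph{John domain}: there are $x_0\in D$ and $J\ge1$ such that every $x\in D$ is joined to $x_0$ by a curve $\omega$ in $D$, parametrized by arclength from $x$, with $\dist(\omega(s))\ge s/J$.
\item[(G)] $Y$ is a Feller process on $\R^d$ with continuous paths, whose transition density $\mathsf K$ satisfies
\[
\Lambda^{-1}t^{-d/2}e^{-\Lambda|x-y|^2/t}\le \mathsf K(t,x,y)\le\Lambda t^{-d/2}e^{-|x-y|^2/(\Lambda t)},\qquad 0<t\le1 .
\]
\end{itemize}
Bounded Lipschitz domains, the slit disc and the Koch snowflake satisfy (J). Condition (G) holds for Brownian motion. It also holds for uniformly elliptic diffusions with bounded measurable drift, if the diffusion matrix is bounded and measurable in divergence form \cite{Aro}, or bounded and H\"older in non-divergence form \cite{MPZ}.

Let $\tau$ be the exit time of $Y$ from $D$. With $m(f)=\int f\,dm$, set
\[
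P_tf(x)=\E_x[f(Y_t);\,t<\tau],\qquad u_t=P_t1,\qquad p_t^m=mP_t,\qquad \ov p_t^m=p_t^m/m(u_t),
\]
and write $p_t^x$ for $p_t^{\delta_x}$. As $t\to\infty$, $\ov p_t^m$ converges to the quasi-stationary distribution $\rho$, which satisfies $\rho P_t=e^{-\lambda t}\rho$ with $\lambda>0$ (Proposition \ref{prop.flow}). For Brownian motion, the density of $\rho$ is the principal Dirichlet eigenfunction, and it is comparable to $u_1$.

The system $\bX_t=(X_t^1,\dots,X_t^N)$ consists of particles that move as independent copies of $Y$. A particle that exits $D$ jumps to one of the other $N-1$ particles, chosen uniformly, and continues along a fresh path. We denote the exit times by $\sigma_1<\sigma_2<\cdots$, and the explosion time by $\zeta=\lim_k\sigma_k$. The empirical measure is $m_t^N=m^N_{\bX_t}$, where $m^N_{\bx}=\frac1N\sum_i\delta_{x^i}$.

\subsection{Main results}

We say that the system \emph{starts from a product law with mean $m$} if $X_0^1,\dots,X_0^N$ are independent, with laws $m_1,\dots,m_N\in\cP(D)$, and $m=\frac1N\sum_im_i$. This covers both i.i.d.\ and deterministic initial positions. Let $\cC_b^2$ be the class of functionals $G:\cP(D)\to\R$ with two bounded linear derivatives (see Section \ref{sec.prelim}), and put
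\[
\|G\|=\Big\|\frac{\delta G}{\delta m}\Big\|_\infty+\Big\|\frac{\delta^2G}{\delta m^2}\Big\|_\infty .
\]

\begin{thm}\label{thm.main}
There are $N_0,C,\gamma>0$, depending only on $D$ and $\Lambda$, such that the following holds for $N\ge N_0$.
\begin{enumerate}
\item[(a)] From every initial configuration, $\zeta=\infty$ almost surely, and the law of $\bX_t$ converges in total variation to the unique invariant probability measure $\Pi^N$.
\item[(b)] If the system starts from a product law with mean $m\in\cP(D)$, then for all $G\in\cC_b^2$ and $t\ge0$,
\begin{equation}\label{eq.main}
\big|\E\,G(m_t^N)-G(\ov p_t^m)\big|\le\frac{C\|G\|}{N}\Big(1+\frac{e^{-\gamma t}}{m(u_1)}\Big).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
Since $u_1>0$ in $D$, the right side of \eqref{eq.main} is finite for every $m$. The left side is at most $2\|G\|$, so \eqref{eq.main} extends to every $N<N_0$ for which there is no explosion. Thus Theorem \ref{thm.main} contains \cite[Theorem 1.1]{CCJS}, in the particle form given in Remark 1.2 of that paper. In that setting, $m(u_1)$ is comparable to $\int\dist\,dm$.
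\end{rmk}

Our second theorem identifies the leading term of the error. For $\nu\in\cP(D)$, set
\[
H_\nu(y,y')=\frac{\delta^2G}{\delta m^2}(\nu,y,y')-\frac{\delta G}{\delta m}(\nu,y),\qquad H^\Delta_\nu(y)=H_\nu(y,y),\qquad \psi^\nu_s(x)=(p_s^x)^{\otimes2}(H_\nu).
\]
Define
\begin{align*}
B(t,m)&=\frac12\nu(H_\nu^\Delta)+\frac1{m(u_t)^2}\int_0^tp_s^m(\psi^\nu_{t-s})\,\PP_m(\tau\in ds),\qquad\text{where }\nu=\ov p_t^m,\\
B_\infty&=\frac12\rho(H_\rho^\Delta)+\lambda\int_0^\infty e^{2\lambda s}\rho(\psi_s^\rho)\,ds .
\end{align*}
Let $\cC_u^2$ consist of those $G\in\cC_b^2$ whose two linear derivatives extend continuously to $\cP(\ov D)\times\ov D$ and $\cP(\ov D)\times\ov D^2$, where $\cP(\ov D)$ has the weak topology.

\begin{thm}\label{thm.exp}
Let $G\in\cC_u^2$, $m\in\cP(D)$ and $\bX_0\sim m^{\otimes N}$. Then $B(t,m)\to B_\infty$ as $t\to\infty$, and
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\Big|N\big(\E\,G(m_t^N)-G(\ov p_t^m)\big)-B(t,m)\Big|=0 .
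\]
\end{thm}

It follows that \eqref{eq.main} is sharp in $N$ and in $m(u_1)$, in every admissible domain.

\begin{prop}\label{prop.sharp}
For all $D$ and $Y$ satisfying (J) and (G):
\begin{enumerate}
\item[(a)] there is $f\in C(\ov D)$ such that $B_\infty\ne0$ for the linear functional $G(m)=m(f)$;
\item[(b)] there are $G\in\cC_u^2$, $t_0,c>0$, and laws $m$ with $m(u_1)$ arbitrarily small, such that $B(t_0,m)\ge c/m(u_1)$.
\end{enumerate}
\end{prop}

\begin{rmk}\label{rmk.limits}
Some hypothesis on $D$ is needed, even for large $N$. In Section \ref{subsec.opt} we deduce from the preprint \cite{LL} that there is one bounded domain in $\R^3$ in which the Brownian system can explode for every $N\ge3$. We do not determine the weakest sufficient condition on $D$, nor whether $N_0=2$ works in John domains. We do not treat McKean--Vlasov dynamics.
\end{rmk}

We also obtain estimates in the usual metrics. Below, $\mathbf d_1$ is the $1$-Wasserstein distance.

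\begin{cor}\label{cor.metrics}
In the setting of Theorem \ref{thm.main}(b), put $n=Nm(u_1)$. The following bounds hold uniformly in $t\ge0$, with constants depending only on $D$, $\Lambda$ and, in (b), $s$.
\begin{enumerate}
\item[(a)] For Borel $f$ with $|f|\le1$ and $\eps>0$, $\ \PP\big(|m_t^N(f)-\ov p_t^m(f)|\ge\eps\big)\le Ce^{-c\eps^2n}$.
\item[(b)] For $s>d/2$, $\ \E\|m_t^N-\ov p_t^m\|_{H^{-s}(\R^d)}^2\le C/n$.
\item[(c)] $\E\,\mathbf d_1(m_t^N,\ov p_t^m)$ is at most $Cn^{-1/2}$ if $d=1$, $C(\log(2+n)/n)^{1/2}$ if $d=2$, and $Cn^{-1/d}$ if $d\ge3$.
\item[(d)] If $\bX_0\sim m^{\otimes N}$ and $k\le N$, then $\|\mathrm{Law}(X_t^1,\dots,X_t^k)-(\ov p_t^m)^{\otimes k}\|_{TV}\le Ck^2/n$.
\end{enumerate}
\end{cor}

The rates in (c) are those of independent samples. The corresponding results in \cite{CCJS} require $s>d/2+2$ in (b) and give $N^{-1/(d+4+\theta)}$ in (c). Letting $t\to\infty$ yields the following.

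\begin{cor}\label{cor.inv}
For $N\ge N_0$ and $G\in\cC_b^2$, we have $|\int G(m_{\bx}^N)\,d\Pi^N-G(\rho)|\le C\|G\|/N$. If $G\in\cC_u^2$, then
\[
\int G(m^N_{\bx})\,d\Pi^N=G(\rho)+\frac{B_\infty}N+o(1/N).
\]
Corollary \ref{cor.metrics} holds under $\Pi^N$, with $\rho$ and $N$ in place of $\ov p_t^m$ and $n$.
\end{cor}

\subsection{Related literature}

The closest results are \cite{CCJS} and the uniform in time $L^2$ bound of Cox, Horton and Villemonais \cite{CHV}. The latter has order $N^{-1/2}$ and concerns bounded test functions, for Brownian motion with drift in $C^2$ domains. In that setting, the rates in $N$ in Corollary \ref{cor.metrics}(b) and (c) could also be deduced from it. Earlier uniform estimates with slower rates are in \cite{DV,JM}.

On a fixed time horizon, the hydrodynamic limit is proved in \cite{GK04}, an $L^2$ bound in \cite{Vil}, and a central limit theorem in \cite{CDGR}. For centred quadratic $G$, our coefficient $B(t,m)$ is the asymptotic variance of \cite{CDGR}. For soft killing, a uniform bias bound of order $1/N$ goes back to Rousset \cite{Rou}, and \cite{LPR} gives a stationary central limit theorem on finite spaces.

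Non-explosion is delicate without smoothness. Bieniek, Burdzy and Finch \cite{BBF} proved it for Brownian particles in Lipschitz domains with a small Lipschitz constant. They also proved convergence of $\Pi^N$ to $\rho$, without a rate, when this constant is less than $1/\sqrt{d-1}$. Grigorescu and Kang \cite{GK12} treat domains with an integrable Martin kernel, and Kwa\'snicki \cite{Kwa} treats $N=2$ in all bounded domains. For each $N\ge3$, Lin and Lu \cite{LL} construct a bounded domain in which explosion occurs. To our knowledge, Theorem \ref{thm.main}(a) is new already for Brownian motion in a general Lipschitz domain.

\subsection{Proof strategy}

As in \cite{CST,CCJS}, we compare the particle system with the function $U(t,m)=G(\ov p_t^m)$. Those papers project $U$ to $D^N$ by evaluating it at $m_{\bx}^N$, which creates an interior error involving spatial derivatives of $U$. We use a different projection: we let the particles evolve \emph{independently}, without resampling, and evaluate $G$ on the survivors. The resulting function solves the interior equation exactly, so the only errors occur at resampling times.

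The error at the $k$-th resampling is of order $N^{-2}(1-1/N)^{k}$, and these errors sum to $O(1/N)$. The weight $(1-1/N)^k$ comes from the unbiased estimator of \cite{Vil,CDGR}, for which we prove a Bernstein inequality. We pass to infinite time by the telescoping argument of Del Moral and Guionnet \cite{DG}, which is also used in \cite{DV,CHV}.

It remains to keep the particles away from the boundary. In a John domain, a path conditioned to survive up to time $t$ is at distance of order $\sqrt t$ from $\partial D$ with probability bounded below. We prove this by the box argument of Bass and Burdzy \cite{BB}, arranged as in Lawler's separation lemma \cite{Law}. Since the Bernstein inequality has no preferred scale, it follows that $\log\max_i\dist(X_t^i)$ has a positive drift at all small scales once $N$ is large. This rules out explosion and brings the system back to the bulk of $D$ in bounded mean time.

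\subsection{Outline of the paper}

Section \ref{sec.prelim} sets up notation. Section \ref{sec.system} proves Theorem \ref{thm.main}(a). Section \ref{sec.U} studies $U$ and its projection, and Section \ref{sec.conv} proves the remaining results. The appendix contains the estimates for a single particle.

\section{Preliminaries and notation}\label{sec.prelim}

Constants $C,c>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $D$ and $\Lambda$ unless otherwise indicated. We write $|\mu|$ for the mass of a measure and $|E|$ for the volume of a set.

\subsection{The domain and the killed diffusion}

Set
\[
D_r=\{x\in D:\dist(x)\ge r\},\qquad r_*=\tfrac14\min\{1,\dist(x_0)\}.
\]
A killed particle is sent to a cemetery point $\dagger$. Functions on $D$ are extended by $0$ at $\dagger$, and $\delta_\dagger=0$. The next proposition is proved in Appendix \ref{app}.

\begin{prop}\label{prop.flow}
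The time $\tau$ is finite and has no atoms. For $f\in C_b(D)$, the map $(t,x)\mapsto P_tf(x)$ is continuous on $[0,\infty)\times D$. For $K\ge1$, $0<r\le r_*$ and $t>0$,
\begin{gather}
\PP_x\Big(\sup_{s\le t}|Y_s-x|\ge r\Big)\le Ce^{-r^2/(Ct)}\quad\text{if }t\le1,\label{eq.exit}\\
\PP_x\Big(\sup_{s\le Kr^2}|Y_s-x|<r\Big)\ge c_K,\qquad p_t^x(E)\ge c_{r,t}|E|\quad\text{if }x\in D_r,\ E\subset D_r.\label{eq.lower}
\end{gather}
There are $\kappa\in(0,1)$, $\gamma>0$ and a quasi-stationary distribution $\rho$, with rate $\lambda>0$, such that for all $m\in\cP(D)$ and $t>0$,
\begin{gather}
\ov p_t^m\big(D_{r_*\sqrt{t\wedge1}}\big)\ge\kappa,\label{eq.sep}\\
\|\ov p_t^m-\rho\|_{TV}\lesssim e^{-\gamma t},\qquad\text{and}\qquad u_t\asymp e^{-\lambda t}u_1\ \text{ if }t\ge1.\label{eq.mix}
\end{gather}
\end{prop}

Because $\tau$ has no atoms, two particles almost surely never exit together. So $\bX$ is a well-defined strong Markov process on $[0,\zeta)$.

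\subsection{Calculus on spaces of measures}

A Borel function $G:\cP(D)\to\R$ belongs to $\cC_b^2$ if there is a bounded Borel function $\frac{\delta G}{\delta m}$ with
\[
G(m')-G(m)=\int_0^1\!\!\int_D\frac{\delta G}{\delta m}\big((1-s)m+sm',y\big)\,(m'-m)(dy)\,ds,\qquad\int_D\frac{\delta G}{\delta m}(m,y)\,m(dy)=0,
\]
and if $\frac{\delta G}{\delta m}(\cdot,y)$ has a derivative $\frac{\delta^2G}{\delta m^2}(\cdot,y,y')$ in the same sense, which is bounded and Borel in all its arguments. These normalizations give
\begin{equation}\label{eq.Hzero}
\nu^{\otimes2}(H_\nu)=0 .
\end{equation}

\section{The particle system}\label{sec.system}

\subsection{An exponential inequality}

Let $A_t=\#\{k:\sigma_k\le t\}$ and $q=1-1/N$. Let $\bxi_k$ be the configuration at time $\sigma_k$ before the jump, with the exiting particle placed at $\dagger$. We write $\bx^{i,j}$ for $\bx$ with $x^i$ replaced by $x^j$.

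Fix a horizon $T\ge0$, and let $\cF_k$ be the history up to $\sigma_k\wedge T$, excluding the $k$-th jump. Let $\phi_0,\phi_1,\dots$ be uniformly bounded Borel functions on $(D\cup\{\dagger\})^N$. Let $\Psi_k(t,\bx)$ be the expectation of $\phi_k$ at time $T-t$ for $N$ \emph{independent} killed particles started at $\bx$. For $k\ge1$, set
\[
Z_k=\Psi_{k-1}(\sigma_k,\bxi_k)\ \text{ if }\sigma_k\le T,\qquad Z_k=\phi_{A_T}(\bX_T)\ \text{ otherwise}.
\]
Between jumps the particles are independent. The strong Markov property therefore gives $\E Z_1=\E\Psi_0(0,\bX_0)$ and
\begin{equation}\label{eq.dynkin}
\E[Z_{k+1}-Z_k\mid\cF_k]=1_{\sigma_k\le T}\Big(\frac1{N-1}\sum_{j\ne i}\Psi_k(\sigma_k,\bxi_k^{i,j})-\Psi_{k-1}(\sigma_k,\bxi_k)\Big),
\end{equation}
where $i$ is the exiting particle.

Define $\Gamma_T=q^{A_T}m_T^N$ on $\{T<\zeta\}$, and $\Gamma_T=0$ otherwise. For bounded $g$, set
\[
M_k(g)=q^{k-1}m^N_{\bxi_k}(P_{T-\sigma_k}g)\ \text{ if }\sigma_k\le T,\qquad M_k(g)=\Gamma_T(g)\ \text{ otherwise}.
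\]
Then $M_k(g)\to\Gamma_T(g)$ as $k\to\infty$, whether or not there is explosion.

\begin{prop}\label{prop.bern}
Start from a product law with mean $m$. Let $|g|\le v\le1$ and $V=p_T^m(v)>0$. For $0<\eps\le1/2$,
\[
\PP\Big(\sup_k|M_k(g)-p_T^m(g)|\ge\eps V\Big)\le2e^{-\eps^2NV/8}.
\]
Moreover, $\E\Gamma_T(g)=p_T^m(g)$ and $\operatorname{Var}\Gamma_T(g)\le4V/N$.
\end{prop}

\begin{proof}
Let $0<\theta\le1/5$ and $w_k=\theta q^k$, and take
\[
\phi_k(\bx)=\prod_i\big(1+w_kg(x^i)+2w_k^2v(x^i)\big).
\]
Then $\Psi_k$ is the same product with $P_{T-t}g$ and $P_{T-t}v$ in place of $g$ and $v$.

We claim that $(Z_k)$ is a supermartingale. On $\{\sigma_k\le T\}$, let $w=w_{k-1}$, $a_j=P_{T-\sigma_k}g(\xi_k^j)$ and $b_j=P_{T-\sigma_k}v(\xi_k^j)$, so that $|a_j|\le b_j\le1$. Put
\[
z_j=wa_j+2w^2b_j,\qquad y_j=wa_j+2qw^2b_j .
\]
Replacing $w$ by $qw$ turns $z_j$ into $qy_j$. Also $z_j-qy_j=(y_j+2w^2b_j)/N$ and $q/(N-1)=1/N$. By \eqref{eq.dynkin} and the inequality $1+x\le e^x$,
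\[
\frac{\E[Z_{k+1}\mid\cF_k]}{Z_k}=\Big(1+\frac1N\sum_{j\ne i}y_j\Big)\prod_{j\ne i}\frac{1+qy_j}{1+z_j}
\le\exp\Big(\frac1N\sum_{j\ne i}\frac{y_jz_j-2w^2b_j}{1+z_j}\Big).
\]
Since $|y_jz_j|\le(1+2w)^2w^2b_j^2\le2w^2b_j$, the claim follows.

The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives $Z_k\ge e^{\theta NM_k(g)}$. Independence at time $0$ gives
\[
\E Z_1\le\exp\big(\theta Np_T^m(g)+2\theta^2NV\big).
\]
The maximal inequality for nonnegative supermartingales, applied to $\pm g$ with $\theta=\eps/4$, proves the first assertion. By Fatou's lemma,
\[
\E\exp\big(\pm\theta N(\Gamma_T(g)-p_T^m(g))\big)\le e^{2\theta^2NV}.
\]
Expanding at $\theta=0$ gives the mean and the variance bound.
\end{proof}

\begin{lem}\label{lem.bulk}
Start from a product law with mean $m$. For $T>0$, let $n=Nm(u_T)$ and
\[
\cE_T=\big\{T<\zeta,\ m_T^N(D_{r_*\sqrt{T\wedge1}})\ge\kappa/2\big\}.
\]
Then
\[
\PP(\cE_T)\ge\frac{\kappa^2}4\,\frac n{n+4},\qquad\PP(\cE_T^c)\le2e^{-\kappa^2n/32}.
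\]
\end{lem}

\begin{proof}
Let $f$ be the indicator of $D_{r_*\sqrt{T\wedge1}}$ and let $g=f-\kappa/2$. By \eqref{eq.sep}, $p_T^m(g)\ge\frac\kappa2m(u_T)$. On $\cE_T^c$ we have $\Gamma_T(g)\le0$, so Proposition \ref{prop.bern} with $v=1$ gives the second bound. The same proposition and the Cauchy--Schwarz inequality give
\[
\tfrac\kappa2\,m(u_T)\le\E\big[\Gamma_T(1)1_{\cE_T}\big]\le m(u_T)\,(1+4/n)^{1/2}\,\PP(\cE_T)^{1/2}.\qedhere
\]
\end{proof}

The first bound is useful even when only one particle has a fair chance of surviving until time $T$.

\subsection{Non-explosion and return to the bulk}

Let $R(\bx)=\max_i\dist(x^i)$ and $R_t=R(\bX_t)$. A jump does not change this maximum, so $R_t$ is continuous on $[0,\zeta)$. In the next lemma it is essential that $p_0$ and $b$ do not depend on $K$.

\begin{lem}\label{lem.growth}
There are $p_0,b\in(0,1)$ with the following property. For each $K\ge2$ there are $N_K$ and $C_K$ such that, if $N\ge N_K$ and $r=R(\bx)\le r_*/K$, then with $\PP_{\bx}$-probability at least $p_0$, the process $R_t$ reaches $Kr$ before $\zeta$, before reaching $br$, and no later than time $C_Kr^2$.
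\end{lem}

\begin{proof}
\emph{Step 1: from one particle to a positive fraction.} By \eqref{eq.exit}, there is $a\in(0,1)$, independent of $K$, such that a path moves by $r/2$ within time $T_1=ar^2$ with probability at most $\kappa^2/72$. Apply this to a particle at distance $r$ from $\partial D$. In particular $Nm_{\bx}^N(u_{T_1})\ge1/2$, so $\PP_{\bx}(\cE_{T_1})\ge\kappa^2/36$ by Lemma \ref{lem.bulk}.

Hence, with probability at least $\kappa^2/72$, we have $T_1<\zeta$, $R_t\ge r/2$ on $[0,T_1]$, and at least $\kappa N/2$ particles lie in $D_{r'}$ at time $T_1$. Here $r'=r_*\sqrt a\,r$.

\emph{Step 2: moving up in scale.} Restart from such a configuration, and let $T_2=(Kr/r_*)^2\le1$. The ratio $T_2/(r')^2$ does not depend on $r$. By \eqref{eq.lower}, each particle in $D_{r'}$ stays within distance $r'/2$ of its starting point up to time $T_2$ with probability at least $c_K$. These events are independent. At least one of them occurs, except with probability $(1-c_K)^{\kappa N/2}$, and then $R_t\ge r'/2$ throughout.

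Lemma \ref{lem.bulk} also applies at time $T_2$, with $n\ge c_K\kappa N/2$. On $\cE_{T_2}$ we have $T_2<\zeta$ and $R_{T_2}\ge r_*\sqrt{T_2}=Kr$. For $N$ large, both events hold with probability at least $1/2$. We may take $p_0=\kappa^2/144$, $b=r_*\sqrt a/4$ and $C_K=1+K^2/r_*^2$.
\end{proof}

Define the bulk $\cK=\{\bx\in D^N:m_{\bx}^N(D_{r_*})\ge\kappa/2\}$.

\begin{prop}\label{prop.return}
There are $N_0$, $T_*\ge1$ and $p_*>0$ such that, for all $N\ge N_0$ and $\bx\in D^N$,
\[
\PP_{\bx}(\zeta=\infty)=1,\qquad\PP_{\bx}(\bX_{T_*}\in\cK)\ge p_* .
\]
\end{prop}

\begin{proof}
\emph{Step 1: behavior at explosion.} For $k\ge j$, the strong Markov property gives
\[
\PP_{\bX_{\sigma_k}}(\zeta>1)\le\PP(\zeta>\sigma_j+1\mid\bX_s,\ s\le\sigma_k).
\]
As $k\to\infty$, the right side tends to $1_{\zeta>\sigma_j+1}$. On $\{\zeta<\infty\}$ this vanishes for large $j$, so
\begin{equation}\label{eq.levy}
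\PP_{\bX_{\sigma_k}}(\zeta>1)\to0\quad\text{almost surely on }\{\zeta<\infty\}.
\end{equation}
By Lemma \ref{lem.bulk} and \eqref{eq.lower}, $\PP_{\bx}(\zeta>1)$ is bounded below on $\{R\ge\eps\}$ for each $\eps>0$. Thus $R_{\sigma_k}\to0$ almost surely on $\{\zeta<\infty\}$.

\emph{Step 2: a random walk on scales.} Fix $K\ge2$ with $p_0\log K+\log b\ge1$ and $p_0K^2\ge2$. Set $N_0=N_K$ and $r_1=r_*/K$.

Define stopping times $h_0=0,h_1,\dots$, and write $L_j=R_{h_j}$. While $L_j<r_1$, let $h_{j+1}$ be the earlier of $h_j+C_KL_j^2$ and the next exit time of $R$ from $(bL_j,KL_j)$. By Step 1, $h_{j+1}<\zeta$ almost surely. Stop at the first index $j_*$ with $L_{j_*}\ge r_1$.

For $j<j_*$, continuity of $R$ gives $bL_j\le L_{j+1}\le KL_j\le r_*$. By Lemma \ref{lem.growth}, $L_{j+1}=KL_j$ with conditional probability at least $p_0$. So, given the past and $j<j_*$,
\[
\E[\log L_{j+1}-\log L_j]\ge1,\qquad\E[L_{j+1}^2-L_j^2]\ge L_j^2 .
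\]
The first inequality gives $j_*<\infty$ almost surely. The second gives $\E\sum_{j<j_*}L_j^2\le r_*^2$. Hence $h=h_{j_*}$ satisfies $h<\zeta$, $R_h\ge r_1$ and $\E h\le C_Kr_*^2$.

\emph{Step 3: conclusion.} Let $T_*=2C_Kr_*^2+1$, so that $\PP(h\le T_*-1)\ge1/2$. On this event, restart at $h$ and apply Lemma \ref{lem.bulk} with $T=T_*-h\ge1$ and $n\ge\inf_{D_{r_1}}u_{T_*}\ge c$. We obtain $\PP_{\bx}(T_*<\zeta,\ \bX_{T_*}\in\cK)\ge p_*$, uniformly in $\bx$ and $N\ge N_0$. Now \eqref{eq.levy} forces $\zeta=\infty$ almost surely.
\end{proof}

\begin{cor}\label{cor.bad}
Let $N\ge N_0$, and start from a product law with mean $m$. After decreasing $\gamma$ if necessary,
\[
\beta_t:=\PP(\bX_t\notin\cK)\lesssim e^{-cN}+e^{-\gamma t}e^{-cNm(u_1)},\qquad t\ge1 .
\]
\end{cor}

\begin{proof}
For $1\le t\le1+T_*$, use Lemma \ref{lem.bulk} and \eqref{eq.mix}. On $\cK$ we have $m_{\bx}^N(u_{T_*})\ge c$, so Lemma \ref{lem.bulk} and Proposition \ref{prop.return} give $\beta_{t+T_*}\le(1-p_*)\beta_t+2e^{-cN}$. Iterating proves the bound.
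\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(a)]
It remains to verify Doeblin's condition for fixed $N$. Start in $\cK$, with $x^1\in D_{r_*}$ say. With probability at least $c$, particle $1$ stays within $r_*/2$ of $x^1$ up to time $1$. Given such a path, consider the following event for each $i\ne1$:
\begin{itemize}
\item either particle $i$ survives up to time $1$ and ends in $D_{r_*}$,
\item or it exits, jumps to particle $1$, and then moves by less than $r_*/4$ during one unit of time.
\end{itemize}
These events are conditionally independent. By \eqref{eq.sep} and \eqref{eq.lower}, each has probability at least $\kappa u_1(x^i)+(1-u_1(x^i))c/N\ge c'/N$. So $\bX_1\in(D_{r_*/4})^N$ with probability bounded below.

By \eqref{eq.lower}, one more unit of time without exits gives a law that dominates a multiple of Lebesgue measure on $(D_{r_*})^N$. With Proposition \ref{prop.return}, this is Doeblin's condition at time $T_*+2$.
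\end{proof}

\section{The function $U$ and its projection}\label{sec.U}

\subsection{Estimates on the derivatives}

We work with functions of nonzero finite measures $\mu$ on $D$, and write $\ov\mu=\mu/|\mu|$.

\begin{defn}
Let $v:D\to(0,1]$ be Borel. A function $F$ belongs to $\cA_v(K)$ if $F(\mu)=F(\ov\mu)$, its oscillation is at most $K$, and there are Borel functions $F'$, $F''$ such that, for all finite measures $\alpha\ge0$,
\begin{gather*}
F(\mu+\alpha)-F(\mu)=\int_0^1F'(\mu+r\alpha)[\alpha]\,dr,\qquad F'(\mu)[\mu]=0,\\
F'(\mu+\alpha,y)-F'(\mu,y)=\int_0^1F''(\mu+r\alpha)[\delta_y,\alpha]\,dr,\\
|F'(\mu,y)|\le K\frac{v(y)}{\mu(v)},\qquad|F''(\mu,y,y')|\le K\frac{v(y)v(y')}{\mu(v)^2}.
\end{gather*}
Here brackets denote integration in the variables $y$ and $y'$.
\end{defn}

For $G\in\cC_b^2$, set $U_t(\mu)=G(\ov p_t^\mu)$, so that $U_{t+s}(\mu)=U_t(\mu P_s)$.

\begin{lem}\label{lem.U}
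We have $U_0\in\cA_1(2\|G\|)$, with
\begin{equation}\label{eq.U0}
U_0'(\mu,y)=\frac1{|\mu|}\frac{\delta G}{\delta m}(\ov\mu,y),\qquad U_0''(\mu,y,y')=\frac{H_{\ov\mu}(y,y')}{|\mu|^2}.
\end{equation}
For $t\ge1$, $U_t\in\cA_{u_1}(C\|G\|e^{-\gamma t})$. For $s\ge0$, $e^{2\lambda s}\|\psi_s^\rho\|_\infty\lesssim\|G\|e^{-\gamma s}$.
\end{lem}

\begin{proof}
Normalization maps the segment $\mu+r\alpha$ to a reparametrized segment in $\cP(D)$, and the chain rule gives \eqref{eq.U0}. Since $\mu\mapsto\mu P_t$ is linear, with $\nu=\ov p_t^\mu$ we get
\[
U_t'(\mu,x)=\frac{u_t(x)}{\mu(u_t)}\,\ov p_t^x\Big(\frac{\delta G}{\delta m}(\nu,\cdot)\Big),\qquad
U_t''(\mu,x,x')=\frac{u_t(x)u_t(x')}{\mu(u_t)^2}\,(\ov p_t^x\otimes\ov p_t^{x'})(H_\nu).
\]
Both integrals vanish if $\ov p_t^x$ and $\ov p_t^{x'}$ are replaced by $\nu$, by the normalization and \eqref{eq.Hzero}. By \eqref{eq.mix}, they are $O(\|G\|e^{-\gamma t})$, as is the oscillation of $U_t$. Also by \eqref{eq.mix}, $u_t(x)/\mu(u_t)\asymp u_1(x)/\mu(u_1)$ for $t\ge1$. The bound on $\psi_s^\rho=u_s^2\,(\ov p_s^x)^{\otimes2}(H_\rho)$ follows in the same way.
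\end{proof}

\subsection{Projection through independent particles}

Let $F\in\cA_v(1)$. Fix a finite measure $\nu$ with $\nu(v)=1$, and set $\wt F(\mu)=F(\mu+\nu)$. This shift makes $\wt F$ regular at $\mu=0$.

Let $\eta_1,\eta_2,\dots$ be finitely many independent random measures, each equal to a Dirac mass or to zero, and let $\eta_j'$ be independent copies. Write
\[
\pi_j=\E\eta_j,\qquad\eta=\sum_j\eta_j,\qquad\pi=\sum_j\pi_j,\qquad S=\pi(v)>0,
\]
and define
\[
\cI=\E\wt F(\eta)-F(\pi),\qquad\cJ=\sum_j\E\big[\wt F(\eta+\eta_j')-\wt F(\eta)\big].
\]
The quantity $\cI$ will measure the error of the projection, and $\cJ$ its failure to satisfy the resampling boundary condition.

\begin{lem}\label{lem.static}
\begin{enumerate}
\item[(a)] $|\cI|+|\cJ|\le C/S$, with an absolute constant $C$.
\item[(b)] Let $v=1$ and $F=U_0$, with $G\in\cC_u^2$. Along any sequence of families for which $S\to\infty$ and $\pi/S\to\nu$ weakly,
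\[
S\,\cI=\frac12\nu(H_\nu^\Delta)-\frac Q2+o(1),\qquad S\,\cJ=Q-\frac12\nu(H_\nu^\Delta)+o(1),
\]
where $Q=S^{-1}\sum_j\pi_j^{\otimes2}(H_\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Taylor's formula
\[
\wt F(\mu+\alpha)=\wt F(\mu)+\wt F'(\mu)[\alpha]+\int_0^1(1-r)\wt F''(\mu+r\alpha)[\alpha,\alpha]\,dr .
\]
Put $\chi_j=\sum_{k<j}\eta_k+\sum_{k>j}\pi_k$ and $\eta^j=\eta-\eta_j$. Both are independent of $(\eta_j,\eta_j')$. Replace $\pi_j$ by $\eta_j$ one index at a time, as in Lindeberg's method. The first-order terms cancel in expectation, so
\begin{equation}\label{eq.I}
\cI=\wt F(\pi)-F(\pi)+\sum_j\int_0^1(1-r)\,\E\Big[\wt F''(\chi_j+r\eta_j)[\eta_j,\eta_j]-\wt F''(\chi_j+r\pi_j)[\pi_j,\pi_j]\Big]dr .
\end{equation}
For $\cJ$, note that
\[
\E\,\wt F'(\eta^j)[\eta_j'-\eta_j]=0,\qquad\sum_j\wt F'(\eta)[\eta_j]=-\wt F'(\eta)[\nu].
\]
Expanding $\wt F(\eta+\eta'_j)$ about $\eta$, and then $\wt F'(\eta)$ about $\eta^j$, gives
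\begin{equation}\label{eq.J}
\cJ=-\E\wt F'(\eta)[\nu]+\sum_j\int_0^1\E\Big[(1-r)\wt F''(\eta+r\eta_j')[\eta_j',\eta_j']+\wt F''(\eta^j+r\eta_j)[\eta_j'-\eta_j,\eta_j]\Big]dr .
\end{equation}

(a) Let $\chi$ be $\chi_j$, $\eta^j$ or $\eta$. Then $\chi(v)$ is a sum of independent $[0,1]$-valued variables, with mean at least $S-1$. Chernoff's bound gives
\begin{equation}\label{eq.chernoff}
\PP(\chi(v)\le S/4)\le Ce^{-cS},\qquad\text{hence}\qquad\E(1+\chi(v))^{-p}\le CS^{-p},\quad p=1,2.
\end{equation}
The first terms in \eqref{eq.I} and \eqref{eq.J} are therefore $O(1/S)$. Since $|\wt F''(\mu,y,y')|\le v(y)v(y')(1+\mu(v))^{-2}$ and $v\le1$, independence bounds each $j$-th summand by $C\pi_j(v)/S^2$. Summing over $j$ proves (a).

(b) For $f\in C(\ov D)$, the variable $\chi(f)/S$ has mean $\pi(f)/S+O(1/S)$ and variance $O(1/S)$. So $\chi/S\to\nu$ in probability, uniformly in $j$. By \eqref{eq.U0}, the continuity of $H$, and \eqref{eq.chernoff},
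\[
\E\sup_{\alpha\ge0,\ |\alpha|\le2}\big\|S^2\wt F''(\chi+\alpha)-H_\nu\big\|_\infty\to0,\qquad\text{uniformly in }j .
\]
By independence, we may replace $\wt F''$ by $H_\nu/S^2$ in each $j$-th summand, at a cost $|\pi_j|\,o(S^{-2})$. The summands in \eqref{eq.I} and \eqref{eq.J} then become, respectively,
\[
\frac{\pi_j(H_\nu^\Delta)-\pi_j^{\otimes2}(H_\nu)}{2S^2}\qquad\text{and}\qquad\frac{2\pi_j^{\otimes2}(H_\nu)-\pi_j(H_\nu^\Delta)}{2S^2}.
\]
The first terms in \eqref{eq.I} and \eqref{eq.J} are $o(1/S)$, by \eqref{eq.U0}, \eqref{eq.chernoff} and $\nu(\frac{\delta G}{\delta m}(\nu,\cdot))=0$.
\end{proof}

\section{Convergence}\label{sec.conv}

Throughout this section $N\ge N_0$, so that $\zeta=\infty$.

\subsection{Convergence on a finite time interval}

\begin{prop}\label{prop.finite}
Start from a product law with mean $m$. For $F\in\cA_v(K)$ and $T\ge0$,
\[
\big|\E F(m_T^N)-F(p_T^m)\big|\le\frac{CK}{N\,p_T^m(v)},
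\]
with an absolute constant $C$.
\end{prop}

\begin{proof}
Let $K=1$ and $V=p_T^m(v)$. Apply \eqref{eq.dynkin} with $\phi_k(\bx)=\wt F(Nm_{\bx}^N)$ for all $k$. Then $\E Z_1-F(p_T^m)$ is the quantity $\cI$ for the family $\pi_j=m_jP_T$, which has $S=NV$.

On $\{\sigma_k\le T\}$, the right side of \eqref{eq.dynkin} equals $\cJ_k/(N-1)$. Here $\cJ_k$ is the quantity $\cJ$ for the family $\pi_j=\delta_{\xi_k^j}P_{T-\sigma_k}$, $j\ne i$, which has
\[
S=S_k=Nq^{1-k}M_k(v).
\]
Let $\ell=\inf\{k:M_k(v)<V/2\}$ and $Z_\infty=\wt F(Nm_T^N)$. By Lemma \ref{lem.static}(a), $|\cJ_k|\le Cq^{k-1}/(NV)$ for $k<\ell$. Optional stopping gives
\begin{equation}\label{eq.decomp}
\E F(m_T^N)-F(p_T^m)=\cI+\frac1{N-1}\,\E\sum_{k<\ell,\ \sigma_k\le T}\cJ_k+\E\big[F(m_T^N)-Z_\ell\big].
\end{equation}
Since $\sum_{k\ge1}q^{k-1}=N$, the first two terms are $O(1/(NV))$.

On $\{\ell=\infty\}$ we have $m_T^N(v)\ge\Gamma_T(v)\ge V/2$, so $|F(m_T^N)-Z_\ell|\le2/(NV)$. On $\{\ell<\infty\}$ this difference is at most $1$. Finally, $\PP(\ell<\infty)\le2e^{-NV/32}$ by Proposition \ref{prop.bern}.
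\end{proof}

\subsection{Uniform in time weak propagation of chaos}

\begin{proof}[Proof of Theorem \ref{thm.main}(b)]
Assume $\|G\|\le1$. For $t<2$, apply Proposition \ref{prop.finite} to $U_0$, using $m(u_t)\ge m(u_2)\gtrsim m(u_1)$.

For $t\ge2$, write $t=t_0+k_0$, with $t_0\in[1,2)$ and $k_0$ an integer. Then
\begin{equation}\label{eq.tele}
G(m_t^N)-G(\ov p_t^m)=\sum_{k=0}^{k_0}\Delta_k,
\end{equation}
where
\[
\Delta_k=U_k(m^N_{t-k})-U_k(m^N_{t-k-1}P_1)\quad(k<k_0),\qquad\Delta_{k_0}=U_{k_0}(m^N_{t_0})-U_{k_0}(p_{t_0}^m).
\]
By Lemma \ref{lem.U}, $U_k\in\cA_v(Ce^{-\gamma k})$, with $v=1$ if $k=0$ and $v=u_1$ otherwise.

For $k<k_0$, condition on $\bX_{t-k-1}$. If this configuration lies in $\cK$, then $m^N_{t-k-1}(P_1v)\ge c$, and we apply Proposition \ref{prop.finite}. Otherwise we bound $\Delta_k$ by the oscillation of $U_k$. For $k=k_0$ we apply Proposition \ref{prop.finite} directly, with $p_{t_0}^m(v)\ge m(u_3)\gtrsim m(u_1)$. With Corollary \ref{cor.bad}, this gives
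\begin{equation}\label{eq.local}
|\E\Delta_k|\lesssim\frac{e^{-\gamma k}}N+\frac{e^{-\gamma t}}{Nm(u_1)},\qquad0\le k\le k_0 .
\end{equation}
Summing over $k$ proves \eqref{eq.main}, with $\gamma/2$ in place of $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.metrics}]
(a) Take $G(m)=m(f)$. Consider one step of length $T\le2$, from a product law with mean $\mu$. For an integer $k\ge0$, put
\[
v=\frac{u_k}{\|u_k\|_\infty},\qquad g=\frac{e^{\gamma k}P_k\big(f-\ov p_{T+k}^\mu(f)\big)}{C\|u_k\|_\infty}.
\]
For $C$ large, \eqref{eq.mix} gives $|g|\le v$ and $p_T^\mu(v)\gtrsim\mu(u_1)$. Moreover $p_T^\mu(g)=0$, and
\[
U_k(m_T^N)-U_k(p_T^\mu)=Ce^{-\gamma k}\,\Gamma_T(g)/\Gamma_T(v).
\]
The last ratio is at most $1$ in absolute value. By Proposition \ref{prop.bern}, it exceeds $\eps$ in absolute value with probability at most $4e^{-c\eps^2N\mu(u_1)}$. With $k=0$ this proves (a) for $t<2$.

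For $t\ge2$, condition as in the previous proof and use $\beta_s\lesssim e^{-cn}$. We find that $\Delta_k$ has sub-Gaussian norm at most $Ce^{-\gamma k}n^{-1/2}$. Summing these norms in \eqref{eq.tele} proves (a).

(b) By (a), the Fourier transform of $m_t^N-\ov p_t^m$ has second moment $O(1/n)$ at each frequency. Integrate against $(1+|\xi|^2)^{-s}d\xi$.

(c) We follow \cite{BL}. Embed $D$ in a large flat torus. Smoothing a Lipschitz test function by the heat kernel and applying Parseval's identity gives
\[
\mathbf d_1(\mu,\mu')\lesssim\eps+\Big(\sum_{k\ne0}|k|^{-2}e^{-\eps^2|k|^2}|\widehat\mu(k)-\widehat{\mu'}(k)|^2\Big)^{1/2}.
\]
For $n\ge2$, take expectations with $\eps=n^{-1/\max(d,2)}$. For $n<2$ the claim is trivial.

(d) For Borel $f$ on $D^k$ with $|f|\le1$, the functional $G(m)=m^{\otimes k}(f)$ has $\|G\|\lesssim k^2$. By exchangeability, $|\E G(m_t^N)-\E f(X_t^1,\dots,X_t^k)|\le k^2/N$. Now apply \eqref{eq.main}.
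\end{proof}

\subsection{The first-order term}

\begin{prop}\label{prop.first}
Let $G\in\cC_u^2$ and $T_N\to T\in[0,\infty)$. Start the $N$-th system from a product law with marginals $m_i^{(N)}$ and mean $\mu_N$, where $\mu_N\to m\in\cP(D)$ weakly. Put $\nu=\ov p_T^m$ and $a=m(u_T)$. Then
\[
N\big(\E G(m^N_{T_N})-G(\ov p_{T_N}^{\mu_N})\big)=B(T,m)-\frac1{2a^2N}\sum_i\big(m_i^{(N)}P_{T_N}\big)^{\otimes2}(H_\nu)+o(1).
\]
\end{prop}

\begin{proof}
We may assume $\|G\|\le1/2$. By the continuity statement in Proposition \ref{prop.flow}, $p_s^{\mu_N}(f)\to p_s^m(f)$ locally uniformly in $s$, for $f\in C_b(D)$. That statement and the Stone--Weierstrass theorem also show that $(s,x)\mapsto\psi_s^\nu(x)$ is continuous.

\emph{Step 1: a law of large numbers at the exit times.} By Proposition \ref{prop.bern}, $q^{A_s}=\Gamma_s(1)\to m(u_s)$ in probability for each $s$. The convergence is locally uniform, since these functions are monotone and the limit is continuous. Therefore, in probability,
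\begin{equation}\label{eq.clock}
\sum_k\frac{q^{k-1}}N\,\delta_{\sigma_k}=-d(q^{A_s})\longrightarrow\PP_m(\tau\in ds).
\end{equation}
We claim that, in probability,
\begin{equation}\label{eq.lln}
\max_{k:\,\sigma_k\le T_N}\big|q^{k-1}m^N_{\bxi_k}(f)-p^m_{\sigma_k}(f)\big|\to0,
\end{equation}
uniformly over $f$ in any bounded, locally equicontinuous family.

For $f=1$ this was just shown. For $f\in C_c(D)$, \eqref{eq.exit} gives $\|P_sf-f\|_\infty\to0$ as $s\to0$. Take a fine finite grid of times, and let $t$ be the first grid point with $t\ge\sigma_k$. Proposition \ref{prop.bern} with horizon $t$ shows that $q^{k-1}m^N_{\bxi_k}(P_{t-\sigma_k}f)$ is close to $p_t^m(f)$, simultaneously for all $k$. This proves \eqref{eq.lln} for such $f$. The measures $p_s^m$, $s\le T+1$, are tight in $D$, so a cutoff and the Arzel\`a--Ascoli theorem give the general case.

\emph{Step 2: passing to the limit.} Use \eqref{eq.decomp} with horizon $T_N$, $F=U_0$, $v=1$ and $\wt F=F(\cdot+\nu)$. The event $\{\ell<\infty\}$ has exponentially small probability. On its complement, $N(F(m^N_{T_N})-Z_\infty)$ is bounded. It tends to $0$ in probability, by \eqref{eq.U0}, because $m^N_{T_N}\to\nu$ and $\nu(\frac{\delta G}{\delta m}(\nu,\cdot))=0$. So the last term of \eqref{eq.decomp} is $o(1/N)$.

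Lemma \ref{lem.static}(b) gives
\[
N\cI=\frac{\nu(H_\nu^\Delta)}{2a}-\frac1{2a^2N}\sum_i\big(m_i^{(N)}P_{T_N}\big)^{\otimes2}(H_\nu)+o(1).
\]
By Proposition \ref{prop.bern}, the measures $M_k(\cdot)$ converge to $a\nu$ in probability, uniformly in $k$. Hence $S_k=Nq^{1-k}(a+o(1))$, and Lemma \ref{lem.static}(b) applies to all the $\cJ_k$ at once:
\[
\cJ_k=\frac{q^{k-1}}N\Big(\frac{q^{k-1}m^N_{\bxi_k}(\psi^\nu_{T_N-\sigma_k})}{a^2}-\frac{\nu(H_\nu^\Delta)}{2a}+o(1)\Big).
\]
Here the $o(1)$ is in probability and uniform in $k$. By \eqref{eq.clock} and \eqref{eq.lln}, the sum of the $\cJ_k$ in \eqref{eq.decomp} converges in probability to
\[
\frac1{a^2}\int_0^Tp_s^m(\psi^\nu_{T-s})\,\PP_m(\tau\in ds)-\frac{1-a}{2a}\,\nu(H_\nu^\Delta).
\]
This sum is bounded, so its expectation converges too. Adding the contributions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exp}]
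Let $e_N(t)=N(\E G(m_t^N)-G(\ov p_t^m))$ and $B(\infty,m)=B_\infty$. We show that $e_N(t_N)\to B(t,m)$ whenever $t_N\to t\in[0,\infty]$ along a subsequence. Since $[0,\infty]$ is compact, this gives both the continuity of $B(\cdot,m)$ and the uniform convergence.

For $t<\infty$, apply Proposition \ref{prop.first}. Its correction term tends to zero by \eqref{eq.Hzero}.

For $t=\infty$, fix an integer $L\ge1$ and split \eqref{eq.tele} at $k=L$. By \eqref{eq.local},
\[
\limsup_{N\to\infty}\big|e_N(t_N)-\E\,b_N(\bX_{t_N-L})\big|\lesssim\|G\|e^{-\gamma L},\qquad b_N(\bx)=N\big(\E_{\bx}G(m_L^N)-U_L(m^N_{\bx})\big).
\]
By Proposition \ref{prop.finite}, $b_N$ is bounded on $\cK$, uniformly in $N$. Off $\cK$ it is $O(N)$, and $N\beta_{t_N-L}\to0$. Also $m^N_{t_N-L}\to\rho$ in probability, by Corollary \ref{cor.metrics}(a) and \eqref{eq.mix}. Proposition \ref{prop.first} for deterministic initial data therefore gives
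\[
\E\,b_N(\bX_{t_N-L})\to\frac12\rho(H_\rho^\Delta)+\lambda\int_0^Le^{2\lambda s}\rho(\psi_s^\rho)\,ds-\frac12e^{2\lambda L}\rho(\psi_L^\rho).
\]
By Lemma \ref{lem.U}, the right side tends to $B_\infty$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.inv}]
Take $m=\delta_{x_0}$ and let $t\to\infty$ in Theorems \ref{thm.main} and \ref{thm.exp} and in Corollary \ref{cor.metrics}. The laws of $\bX_t$ and the measures $\ov p_t^m$ converge in total variation, and $G$ is Lipschitz for that distance.
\end{proof}

\subsection{Optimality}\label{subsec.opt}

\begin{proof}[Proof of Proposition \ref{prop.sharp}]
Write $\hat f=f-\rho(f)$.

(a) For $G(m)=m(f)$ we have $H_\rho(y,y')=-\hat f(y)-\hat f(y')$. With $h_s=e^{\lambda s}u_s$, this gives
\[
B_\infty=-2\lambda I(f),\qquad I(f)=\int_0^\infty\rho\big(h_s\,e^{\lambda s}P_s\hat f\big)\,ds .
\]
By \eqref{eq.mix}, $h_s\lesssim1$ and $\|e^{\lambda s}P_s\hat f\|_\infty\lesssim e^{-\gamma s}\|f\|_\infty$. So $I$ is a finite signed measure, and it suffices to find a bounded Borel $f$ with $I(f)\ne0$.

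Take $f=h_a$ with $a>0$ small. Then $\rho(f)=1$ and $e^{\lambda s}P_s\hat f=h_{s+a}-h_s$. The bound above, valid for all $a$, shows that $h_s$ converges uniformly to a function $h=e^{\lambda t}P_th$ with $\rho(h)=1$. Using $2x(y-x)=y^2-x^2-(y-x)^2$, we get
\[
2I(h_a)=a\rho(h^2)-\int_0^a\rho(h_s^2)\,ds-\int_0^\infty\rho\big((h_{s+a}-h_s)^2\big)\,ds .
\]
We have $\rho(|h_{s+a}-h_s|)\le\rho(|h_a-1|)=O(a)$. Also $\|h_{s+a}-h_s\|_\infty\lesssim e^{-\gamma s}$, and this norm tends to $0$ as $a\to0$ for each $s>0$, because $P_s$ has a bounded density. So the last integral is $o(a)$, and
\[
2I(h_a)/a\to\rho(h^2)-1=\operatorname{Var}_\rho(h).
\]
If this variance were zero, then for $\rho$-almost every $x$ we would have $u_t(x)=P_th(x)=e^{-\lambda t}$ for all rational $t$. This is impossible, since $1-u_t(x)=o(t)$ by \eqref{eq.exit}.

(b) Choose $f\in C(\ov D)$ that is not $\rho$-almost everywhere constant. Choose $t_0\in(0,1]$ so small that $c_0=\rho((P_{t_0}\hat f)^2)>0$, and let $G(m)=m(\hat f)^2$.

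Let $z\in\partial D$ be a point at which $D$ has a supporting hyperplane. By (G) and Blumenthal's law, $z$ is regular for $D^c$. By the strong Feller property (Lemma \ref{lem.local}), it follows that $u_{t_0}(x)\to0$ as $x\to z$.

Take $m=(1-\eps)\delta_x+\eps\rho$ with $\eps\le1/2$, and let $x\to z$. Then $m(u_{t_0})\to\eps e^{-\lambda t_0}$, $m(u_1)\to\eps e^{-\lambda}$ and $\ov p_{t_0}^m\to\rho$. So $H_{\ov p_{t_0}^m}$ converges uniformly to $H_\rho=2\hat f\otimes\hat f$. Jensen's inequality gives
\[
p_s^m\big((P_{t_0-s}\hat f)^2\big)\ge\eps\,\rho\big((P_{t_0}\hat f)^2\big)=\eps c_0,\qquad 0\le s\le t_0.
\]
Therefore $\liminf_{x\to z}B(t_0,m)\ge2(1-\eps)c_0/\eps$, which proves (b).
\end{proof}

We close by justifying Remark \ref{rmk.limits}. This is the only place where \cite{LL} is used. Theorem 1.1 of that preprint provides, for each $N\ge3$, a bounded domain $\Omega_N\subset\R^3$ which is a ball with disjoint closed balls removed. The removed balls accumulate only at a point $z_N$. With positive probability, the Brownian $N$-particle system in $\Omega_N$ explodes and all particles converge to $z_N$.

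Scale and translate these domains so that their enclosing closed balls are disjoint, lie in the open unit ball, and accumulate only at one point of the unit sphere. Let $O$ be the unit ball minus these closed balls. Join each $\Omega_N$ to $O$ by a small open ball centred on its outer sphere, away from $z_N$. The union of all these open sets is a bounded domain $D$. For $r$ small, the systems in $\Omega_N$ and in $D$, started in $(\Omega_N\cap B(z_N,r))^N$, agree until a particle leaves $B(z_N,r)$.

Let $E$ be the set of configurations from which explosion precedes that exit with positive probability. The system in $\Omega_N$ lies in $E$ with positive probability at some rational time before explosion. Its law at a fixed time is absolutely continuous, so $|E|>0$. The Dirichlet heat kernel of $D$ is positive, so the system in $D$ reaches $E$ with positive probability. Thus explosion has positive probability in $D$, for every $N\ge3$ and every initial configuration.

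\appendix

\section{The conditioned diffusion in a John domain}\label{app}

Here we prove Proposition \ref{prop.flow}.

\begin{lem}\label{lem.local}
The process $Y$ is strong Feller and satisfies \eqref{eq.exit}. Let $K\ge1$, $0<r\le K$ and $r^2/K\le t\le Kr^2$, and let a curve of length at most $Kr$ join $x$ to $y$. Then, for $E\subset B(y,r/2)$,
\[
\PP_x\big(Y\text{ stays at distance less than $r$ from the curve up to time }t,\ Y_t\in E\big)\ge c_Kr^{-d}|E|.
\]
\end{lem}

\begin{proof}
These facts are standard. The strong Feller property follows from the Feller property and the upper bound in (G), by approximating in $L^1_{\rm loc}$. The estimate \eqref{eq.exit} follows from the upper bound and the strong Markov property at the exit time of $B(x,r)$.

For $s\le1\wedge(r/8)^2$ and $E\subset B(z,\sqrt s)$, the strong Markov property and (G) give
\[
\PP_z\big(Y_s\in E,\ Y\text{ has not left }B(z,r/4)\big)\ge(cs^{-d/2}-Cr^{-d})|E|.
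\]
The right side is at least $\frac c2s^{-d/2}|E|$ if $s/r^2$ is small.

Take $s=t/n$, with $n$ large in terms of $K$. By additivity, we may assume that $E$ lies in a ball of radius $\sqrt s/3$ centred in $B(y,r/2)$. Extend the curve by a segment to this centre, and cut it into $n$ pieces of length at most $\sqrt s/3$. Apply the last estimate $n$ times, passing through the balls of radius $\sqrt s/3$ around the endpoints of these pieces.
\end{proof}

Along a John curve from $x$,
\[
\dist(\omega(s))\ge\max\{\dist(x)-s,\ s/J\}\ge\frac{\dist(x)}{J+1}.
\]
Lemma \ref{lem.local} now gives both parts of \eqref{eq.lower}. For the first, use a constant curve. For the second, join two points of $D_r$ through $x_0$.

For $r\le r_*$, following the John curve for a length at most $3Jr$ leads to a point of $D_{3r}$. So $\partial D$ is porous, and $|\partial D|=0$ by the Lebesgue density theorem. Hence $\tau$ has no atoms. By the lower bound in (G), $\tau$ has an exponential tail. The same point of $D_{3r}$, together with Lemma \ref{lem.local} and (G), gives $c_0\in(0,1)$ such that, for $r\le r_*$,
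\begin{align}
p_s^x(D_{2r})&\ge c_0&&\text{if }x\in D_r\text{ and }r^2\le s\le r^2/r_*^2,\label{eq.double}\\
\PP_x(Y_{r^2}\in D_r)&\ge c_0&&\text{if }x\in D.\label{eq.leave}
\end{align}

Next let $f\in C_b(D)$. For $t>\eps$, the function $P_tf(x)$ differs from $\E_x[(P_{t-\eps}f)(Y_\eps)]$ by at most $\|f\|_\infty\PP_x(\tau\le\eps)$. The latter expectation is jointly continuous in $(t,x)$, since $t\mapsto P_tf$ is continuous in $L^1(D)$ and $Y$ is strong Feller with bounded densities. By \eqref{eq.exit}, letting $\eps\to0$ gives continuity for $t>0$. Continuity at $t=0$ also follows from \eqref{eq.exit}.

\begin{proof}[Proof of \eqref{eq.sep}]
By linearity and the semigroup property, it suffices to take $m=\delta_x$ and $t\le1$. Set
\[
r=r_*\sqrt t,\qquad r_j=2^{-j}r,\qquad t_j=(1-2^{-j-1})t,\qquad a_s(x)=p_s^x(D_r).
\]
Apply \eqref{eq.double} at the scales $r_j,\dots,r_1$, for a total time at most $r^2/3\le t/48$. Then apply it at scale $r$ for the remaining time. This gives
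\begin{equation}\label{eq.poly}
a_s(x)\ge c_0^{j+1},\qquad x\in D_{r_j},\quad t/2\le s\le t .
\end{equation}
Let
\[
\Theta_j=\sup\{u_s(x)/a_s(x):x\in D_{r_j},\ t_j\le s\le t\},
\]
so that $\Theta_0\le1/c_0$.

Fix $x\in D_{r_{j+1}}$ and $s\in[t_{j+1},t]$. Let $\sigma$ be the entrance time of $Y$ into $D_{r_j}$, and let $\eps_j=t_{j+1}-t_j$. Since $\eps_j\ge2^jr_j^2$, iterating \eqref{eq.leave} gives $\PP_x(\sigma\wedge\tau>\eps_j)\le(1-c_0)^{2^j}$. By the strong Markov property,
\[
u_s(x)\le(1-c_0)^{2^j}+\E_x\big[u_{s-\sigma}(Y_\sigma);\ \sigma\le\eps_j,\ \sigma<\tau\big]\le(1-c_0)^{2^j}+\Theta_j\,a_s(x).
\]
With \eqref{eq.poly}, this yields $\Theta_{j+1}\le\Theta_j+c_0^{-j-2}(1-c_0)^{2^j}$. The increments are summable, so $\sup_j\Theta_j\le C$, independently of $t$. Every point of $D$ lies in some $D_{r_j}$, and taking $s=t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq.mix}]
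We use \cite[Theorem 2.1]{CV}. It applies to a killed Markov process with $\tau<\infty$ almost surely and $u_t>0$. Suppose that a probability measure $\nu$ satisfies
\begin{equation}\label{eq.CV}
\ov p_1^x\ge c_1\nu\quad(x\in D),\qquad\nu(u_t)\ge c_2\|u_t\|_\infty\quad(t\ge0).
\end{equation}
The theorem then gives a unique quasi-stationary distribution $\rho$, and $\|\ov p_t^m-\rho\|_{TV}\le2(1-c_1c_2)^{\lfloor t\rfloor}$ for all $m$.

Let $\nu$ be the uniform law on $D_{r_*}$. The first condition follows from \eqref{eq.sep} at time $1/2$ and \eqref{eq.lower}. The second follows from \eqref{eq.lower} when $t\le2$.

For $t\ge1$, \eqref{eq.sep} gives $u_{t+1}(x)=u_t(x)\,\ov p_t^x(u_1)\ge c\,u_t(x)$. Choose $r\le r_*$ with $\Lambda|D\setminus D_r|\le c/2$. By (G),
\[
\|u_{t+1}\|_\infty\le\Lambda\int_Du_t\le\frac12\|u_{t+1}\|_\infty+\Lambda\int_{D_r}u_t .
\]
By \eqref{eq.lower}, $\int_{D_r}u_t\lesssim\inf_{D_r}u_{t+1}$. This proves \eqref{eq.CV}.

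Finally, for $t\ge1$, \eqref{eq.CV} gives
\[
u_t(x)=u_1(x)\,\ov p_1^x(u_{t-1})\asymp u_1(x)\|u_{t-1}\|_\infty .
\]
Integrating against $\rho$ shows that $\|u_{t-1}\|_\infty\asymp e^{-\lambda t}$, which completes the proof.
\end{proof}

For Brownian motion, the bounded positive eigenfunction $\varphi$ satisfies $e^{-\lambda}\varphi(x)=u_1(x)\,\ov p_1^x(\varphi)$. By \eqref{eq.CV}, $\varphi\asymp u_1$, as stated in the introduction.

\end{document}
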